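\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\as}{\alpha_s}
\newcommand{\dt}{\hat d_t}
\newcommand{\vk}{{\bm k}}
\newcommand{\vp}{{\bm p}}
\newcommand{\vr}{{\bm r}}
\newcommand{\ve}{{\bm e}}
\newcommand{\vb}{{\bm b}}
\newcommand{\vj}{{\bm j}}
\newcommand{\vn}{{\bm n}}
\newcommand{\vw}{{\bm w}}
\newcommand{\vA}{{\bm A}}
\newcommand{\vB}{{\bm B}}
\newcommand{\vD}{{\bm\Delta}}
\newcommand{\vs}{{\bm\sigma}}
\newcommand{\Db}{\bar D}
\newcommand{\Dt}{\tilde D}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\Large\bf $CP$--odd Asymmetries from the Top--Quark Chromoelectric\\[1mm]
Dipole Moment at One Loop in QCD}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Several $CP$--odd observables of top--pair production at the LHC require an
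absorptive phase: the difference of the $t$ and $\bar t$ polarizations, the
lepton energy asymmetry, and the rate asymmetry with a polarized proton beam.
They are usually described by giving the top--quark chromoelectric dipole
moment ($t$CEDM) an arbitrary imaginary part. Heavy new physics yields a real
dipole, and QCD then supplies a calculable phase. We derive these observables
at their first nonvanishing order, one loop, in closed form at the parton
level, for all energies and angles. (i) With unpolarized beams a real dipole
$d_t=g_s\dt/m_t$ polarizes $t$ and $\bar t$ oppositely, in both $gg$ and
$q\bar q$ collisions. In central gluon fusion the effect is about
$2\as\dt$, and its transverse component grows with energy, so that a single
decay lepton has a linear response to $d_t$. (ii) The inclusive rate
asymmetry with polarized protons, for which a reach of $10^{-20}\,g_s{\rm cm}$
has been projected, vanishes through relative order $\as$. Its differential
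form does not vanish, and below $\sqrt{\hat s}=1$ TeV it corresponds to an
imaginary part smaller than $0.16\,\as|d_t|$.
\end{abstract}

The top quark decays before its spin is disturbed by hadronization, and the
LHC now measures the spin density matrix of $t\bar t$ pairs in detail. This
makes top--pair production a direct test of $CP$ invariance in the
gluon--top coupling. For the dimensionless $t$CEDM, the CMS spin correlation
data give $-0.020<\dt<0.012$ at 95\% C.L.~\cite{cms19}.

A $CP$--odd observable can be odd or even under naive time reversal
$\tilde T$, the reversal of all momenta and spins. Those of the first kind
respond to a real $t$CEDM at tree level. In this Letter we calculate the
response of those of the second kind, which begins at one loop.

Optimal $\tilde T$--odd observables for the $t$CEDM were studied in
Ref.~\cite{aas}, and $\tilde T$--even asymmetries from Higgs exchange in
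Refs.~\cite{sp,bb}. Choi, Kim and Lee~\cite{ckl} gave the tree helicity
amplitudes of $gg\to t\bar t$ with a $t$CEDM and allowed it a constant
imaginary part. They projected a reach on ${\rm Im}\,d_t$ of
$10^{-18}\,g_s{\rm cm}$ from the lepton energy asymmetry and, adapting an
idea of Ref.~\cite{gyg}, of $10^{-20}\,g_s{\rm cm}$ from a polarized proton
beam. A free imaginary part has since been used in predictions~\cite{bs} and
in an experimental analysis~\cite{cms16}. The most recent treatments of the
$CP$--odd density matrix~\cite{lmmv,psy} take a real dipole at tree level,
where the $\tilde T$--even entries are zero. QCD corrections are known for the
chromomagnetic moment~\cite{fz} and for a $CP$--odd asymmetry in $t\bar th$
production~\cite{ven}. Coulomb rescattering has been combined with dipole
moments near threshold, for $e^+e^-$ collisions~\cite{jns} and for $S$--wave
toponium~\cite{ml}. Closest in method to our work is the calculation of the
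$CP$--even normal polarization from the absorptive part of pure
QCD~\cite{dg,bbu}. To our knowledge its $CP$--odd counterpart, with one
$t$CEDM insertion and full dependence on $m_t$, has not been given. It
replaces the free parameter of Refs.~\cite{ckl,bs} by a prediction.

We add to the QCD Lagrangian, with $D_\mu=\partial_\mu+ig_sT^aG^a_\mu$, the term
\begin{equation}
{\cal L}_E=\frac i2\,d_t\,\bar t\sigma^{\mu\nu}\gamma_5T^at\,G^a_{\mu\nu},
\qquad d_t=g_sd=g_s\frac{\dt}{m_t}.
\end{equation}
For incoming gluon momentum $q$ the vertex is $-ig_sT^a\Gamma^\mu$, with
$\Gamma^\mu=\gamma^\mu+d\,\sigma^{\mu\nu}\gamma_5q_\nu$, and there is also a
$ggt\bar t$ contact term. If the new particles are too heavy to be produced,
${\cal L}_E$ is Hermitian and $d$ is real. We assume this and work to first
order in $d$. The top quarks are on shell, the other quarks are massless, and
electroweak rescattering is not included.

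Since ${\cal L}_E$ is $C$--even and odd under $P$ and $T$, a Hermitian
transition matrix obeys
\begin{equation}
|{\cal M}_{i\to f}(d)|^2=|{\cal M}_{\tilde Ti\to\tilde Tf}(-d)|^2 .
\label{eq:T}
\end{equation}
A $\tilde T$--even observable therefore receives no term linear in $d$ from
the Born graphs, from real emission (the $qg$ channel included), or from the
dispersive part of the loops. Its complete ${\cal O}(\as d)$ value comes from
the two--particle cuts of $gg\to t\bar t$ and $q\bar q\to t\bar t$.

We work in the parton c.m.\ frame in units $\sqrt{\hat s}=2$, so that the top
mass is $m=\sqrt{1-\beta^2}$ and $d=\dt/m$. Let $\vk$ be the direction of the
first gluon or of the quark, and $\vp$ that of the top. We write
\begin{equation}
z=\vk\cdot\vp,\qquad s=\sqrt{1-z^2},\qquad \vk_\perp=\vk-z\vp=s\,\vr,\qquad
D=1-\beta z,\qquad \Db=1+\beta z,
\end{equation}
where $\perp$ always means orthogonal to $\vp$. An amplitude is a $2\times2$
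matrix between the rest--frame spinors of $t$ and $\bar t$,
\begin{equation}
X=a+\vw\cdot\vs,\qquad \vw=\ell\,\vp+\vb,\qquad \vb\cdot\vp=0 .
\end{equation}
With $\sigma_p=\vs\cdot\vp$, ${\bm\alpha}=\gamma^0{\bm\gamma}$ and
${\bm\Sigma}={\bm\alpha}\gamma_5$, the Dirac bilinears are
\begin{align}
&\bar uv=-2\beta\sigma_p, && \bar u\gamma^0v=0, &&
\bar u{\bm\gamma}v=2(\vs_\perp+m\vp\sigma_p), &&
\bar u{\bm\alpha}v=2(m\vs_\perp+\vp\sigma_p),\nonumber\\
&\bar u\gamma_5v=2, && \bar u\gamma^0\gamma_5v=2m, &&
\bar u{\bm\gamma}\gamma_5v=2i\beta\,\vs\times\vp, &&
\bar u{\bm\Sigma}v=-2\beta\vp .
\label{eq:bil}
\end{align}
The $t$ and $\bar t$ polarizations are proportional to
${\rm tr}(\vs XX^\dagger)$ and $-{\rm tr}(\vs X^\dagger X)$. Their $CP$--odd
combination is thus
\begin{equation}
\vD\equiv\frac12({\bm P}_t-{\bm P}_{\bar t})
=\frac{\sum2\,{\rm Re}(a^*\vw)}{\sum(|a|^2+|\vw|^2)}
=\Delta_p\,\vp+\Delta_r\,\vr ,
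\end{equation}
with sums over colors and initial helicities. The last form holds because a
term linear in $d$ must be $P$--odd. For unpolarized beams, $\Delta_p$ and
$\Delta_r$ are the only entries of the density matrix that are $P$--odd,
$CP$--odd and $\tilde T$--even.

The Born amplitude for gluon fusion is $g_s^2(T^aT^bX+T^bT^aY)$, where $Y$
follows from $X$ by interchanging the gluons. For polarization vectors
$\epsilon_i=(0,\ve_i)$ orthogonal to $\vk$, helicities $\lambda_i$, and
$V_i=\slashed\epsilon_i+id\lambda_i\slashed\epsilon_i\slashed k_i$,
\begin{equation}
X=\bar u\left[\frac{V_1(\slashed p_t-\slashed k_1+m)V_2}{2D}
-\ve_1\!\cdot\ve_2\left(\tfrac12\vk\cdot{\bm\gamma}-id\,\vk\cdot{\bm\Sigma}\right)
-d\,(\ve_1\times\ve_2)\cdot{\bm\alpha}\right]v .
\label{eq:born}
\end{equation}
Let $i\vk\times\ve=\lambda\ve$ and $x=\ve\cdot\vp$. We choose the phase so
that $x=s/\sqrt2$ for the observed top direction. Equal helicities correspond
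to $\ve_1=\ve_2^*=\ve$. After removing an overall factor $\lambda$,
Eq.~(\ref{eq:bil}) gives
\begin{equation}
a=\frac mD-2id\lambda\left(1+\frac{m^2}D\right),\qquad
\ell=\frac{\lambda m\beta}D+\frac{2id}\beta\left(1-\frac{m^2}D\right),\qquad
\vb=-2id\,\frac mD\,\vk_\perp .
\label{eq:equal}
\end{equation}
Opposite helicities correspond to $\ve_1=\ve_2=\ve$, and
\begin{equation}
X=\frac{2\beta x}D\,\ve\cdot\vj,\qquad
\vj=\vs_\perp+m\vp\,\sigma_p+2id\beta\,\vp .
\label{eq:opp}
\end{equation}
In both cases $Y$ is obtained by $\vk\to-\vk$. These expressions agree with
the helicity amplitudes of Ref.~\cite{ckl} up to phase conventions. The
amplitude for $q\bar q\to t\bar t$ is
$-\sqrt2g_s^2\,T^c\otimes T^c\,\ve\cdot\vj$.

Unitarity adds to an amplitude the term $iKX$, where $K$ is one half of the
phase--space integral with the tree rescattering amplitude. We denote
intermediate quantities by a prime, the average over a direction by
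$\av{\ }$, and the cosine of the rescattering angle by $c$.

Consider first the $t\bar t$ cut. Gluon exchange has momentum transfer
$2\beta^2(1-c)$ and gives
\begin{equation}
K_t=\frac{C_t\as}{2\beta}\hat K_t,\qquad \hat K_tX=\av{\frac N{1-c}},\qquad
4N=(\bar u\Gamma^\mu u')\,X'\,(\bar v'\Gamma_\mu v),
\end{equation}
with $C_t=4/3$ for a color singlet and $C_t=-1/6$ for an octet. A Fierz
rearrangement reduces the QCD part of $N$ to the bilinears (\ref{eq:bil}). By
the Gordon identity the dipole vertices on the two lines are
$id(p_t+p_t')^\mu\gamma_5$ and $-id(p_{\bar t}+p'_{\bar t})^\mu\gamma_5$. They
contribute
$2id\beta[(\sigma_{p'}-\sigma_p)X'M+M^\dagger X'(\sigma_{p'}-\sigma_p)]$ to
$4N$, where $M=1+\beta^2+m+(1+\beta^2-m)\sigma_{p'}\sigma_p$. In components,
\begin{align}
N_a&=(1+\beta^2)a'+2id\beta\left[m(1-c)\ell'-(1+\beta^2)\,\vb'\cdot\vp\right],
\nonumber\\
N_\ell&=(2\beta^2+m^2c)\ell'+m\,\vb'\cdot\vp-2id\beta m(1-c)a',\label{eq:N}\\
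{\bm N}_b&=\left[\vb'+m\ell'\vp'+2id\beta(1+\beta^2)a'\vp'\right]_\perp
+\beta^2\,\vp\times(\vb'\times\vp').\nonumber
\end{align}
An octet pair can also annihilate into one gluon. Since
$\bar u{\bm\Gamma}v=2\vj$, this gives
\begin{equation}
K_aX=-\frac{\beta\as}4\,\vn\cdot\vj,\qquad
\vn=\av{\vb'+m\ell'\vp'-2id\beta a'\vp'} .
\label{eq:Ka}
\end{equation}

Consider next the $gg$ cut in gluon fusion. The tree amplitude for $gg\to gg$
conserves $\lambda_1+\lambda_2$. It can be written as a $t$--channel plus a
$u$--channel color structure, and the two contribute equally to the cut. The
first is $4g_s^2C_g/(1-c)$ for equal helicities and has the additional factor
$(\ve'^*\cdot\ve)^2$ for opposite ones. Here $C_g=3$ for the singlet and
$C_g=3/2$ for both octets. Hence $K_g=C_g\as\hat K_g$, with
\begin{equation}
\hat K_gX=\av{\frac{X'}{1-c}}\quad(\lambda_1=\lambda_2),\qquad
\hat K_gX=\sum_{\ve'}\av{\frac{(\ve'^*\cdot\ve)^2X'}{1-c}}\quad
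(\lambda_1=-\lambda_2).
\label{eq:Kg}
\end{equation}
The light--quark cut vanishes, because $gg\to q\bar q$ requires opposite
helicities and hence $J\ge2$, while $q\bar q\to t\bar t$ has $J=1$.

To perform the averages, let $H$ and $L^2$ be the operators with eigenvalues
$H_J=\sum_{i=1}^J1/i$ and $J(J+1)$ on spherical harmonics, and let $\nabla$ be
the gradient on the sphere. For a scalar $f$ and a field $\vb=\nabla\phi$,
\begin{gather}
\av{\frac{f'}{1-c}}=(\Lambda-H)f,\qquad
\av{\frac{f'\vp'_\perp}{1-c}}=\nabla L^{-2}f,\qquad
\av{\frac{\vb'\cdot\vp}{1-c}}=\phi-\av\phi,\nonumber\\
\av{\frac{\vb'_\perp}{1-c}}=\nabla(\Lambda-H+L^{-2})\phi,\qquad
\vp\times\av{\frac{\vb'\times\vp'}{1-c}}=\nabla(\Lambda-H)\phi .
\label{eq:avg}
\end{gather}
The first line follows from $\frac12\int dc\,(1-P_J)/(1-c)=H_J$ and
$-\frac12\int dc\,P_J\ln(1-c)=1/[J(J+1)]$ for $J\ge1$. The second follows by
applying the first formula to Cartesian components: $\nabla Y_J$ has orbital
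momenta $J-1$ and $J+1$ with weights $(J+1)/(2J+1)$ and $J/(2J+1)$, and
$\vp\times\nabla Y_J$ has orbital momentum $J$. The constant
$\Lambda=\av{1/(1-c)}$ is the infrared--divergent Coulomb phase. It multiplies
the Born amplitude in each of the mutually orthogonal color channels, so it
cancels in our observables and will be dropped.

Only two logarithms occur. We define
\begin{equation}
\rho=\frac12\ln\frac{1+\beta}{1-\beta},\qquad U=\ln\frac Dm,\qquad
W=\frac{U+\rho z}{s^2},\qquad \tau=\frac\rho\beta,\qquad
\nu=\frac{\beta-m^2\rho}{\beta^3}.
\end{equation}
Then $\av{1/D}=\tau$, $\av{s^2/D}=\nu$ and $\av U=\tau-1$. One integration of
Legendre's equation gives
\begin{equation}
\nabla L^{-2}\frac1D=\frac W\beta\,\vk_\perp,\qquad
\nabla L^{-2}U=\left(\frac{DW}\beta-\rho\right)\vk_\perp .
\label{eq:L2}
\end{equation}
The action of $H$ is given by
\begin{equation}
H[x^nf(z)]=x^n\left[H_nf(z)+\frac12\int_{-1}^1dy
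\left(\frac{1\pm y}{1\pm z}\right)^n\frac{f(z)-f(y)}{|z-y|}\right],
\end{equation}
with the upper signs for $y<z$ and the lower for $y>z$. The kernel is of the
type known from the evolution of distribution amplitudes~\cite{erbl}. It is
symmetric for the weight $(1-z^2)^n$, and the bracket maps $z^{J-n}$ to
$H_Jz^{J-n}$ plus lower powers. Its eigenfunctions are therefore
$d^nP_J/dz^n$, which proves the formula. For $f=1/D$ the integral is
elementary, and $H[x^n/D]=h_nx^n/D$ with
\begin{gather}
h_0=-U,\qquad h_1=\tau+\frac{z-\beta}\beta W,\nonumber\\
h_2=1+\frac{\beta\rho D+(\beta-z)(\rho-\beta)-[D^2+(\beta-z)^2]W}{\beta^2s^2}.
\label{eq:h}
\end{gather}
The gradient field $\vk_\perp/D$ is also expanded in $dP_J/dz$, so $H$
multiplies it by $h_1$.

To form the interference terms, write every amplitude as $X_0+2idX_1$. The
components $a$, $\ell$ and $\vb\cdot\vr$ of $X_0$ and $X_1$ are real. A Born
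amplitude $\tilde X=(\tilde a,\tilde\vw)$ and a correction $iZ$, with
$Z=(a,\vw)$, contribute $4d\,\vB$ to the in--plane part of
$2\,{\rm Re}(a^*\vw)$. For equal helicities they also contribute $4d\,R$ to
the rate. Here
\begin{align}
\vB(\tilde X,Z)&=\tilde a_1\vw_0+\tilde\vw_1a_0-\tilde a_0\vw_1-\tilde\vw_0a_1,
\nonumber\\
R(\tilde X,Z)&=\tilde a_1a_0+\tilde\vw_1\cdot\vw_0-\tilde a_0a_1
-\tilde\vw_0\cdot\vw_1 .
\end{align}
The singlet and symmetric octet channels have amplitude $X+Y$ and color
weights $2/3$ and $5/3$. The antisymmetric octet has amplitude $X-Y$ and
weight $3$. Inserting $C_g$ and $C_t$, we find for the color sum
\begin{align}
\frac{\vB_{\rm tot}}{\as}={}&\left[9\vB(X,\hat K_gX)
+\frac{\vB(X,\hat K_tX)+10\vB(Y,\hat K_tX)}{18\beta}+(\vk\to-\vk)\right]
\nonumber\\
&-\frac{3\beta}2\,\vB(X-Y,\vn\cdot\vj),
\label{eq:color}
\end{align}
and likewise for $R$. In what follows, upper signs and $\Dt=D$ refer to
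$\tilde X=X$, and lower signs and $\Dt=\Db$ to $\tilde X=Y$.

For equal helicities $X$ is invariant under a joint rotation of $\vk$, $\vp$
and the spins, so that $\hat K_gX=-HX$. Equations (\ref{eq:N}),
(\ref{eq:avg}) and (\ref{eq:L2}) give $\hat K_tX=-(1+\beta^2)HX+Z$. In
components $(a,\ell,\vb)$,
\begin{align}
-HX&=\left((m-2id\lambda m^2)\frac UD,\ \
\Big(\lambda m\beta-\frac{2idm^2}\beta\Big)\frac UD,\ \
2id\,\frac{mh_1}D\,\vk_\perp\right),\nonumber\\
Z_0&=\left(0,\ \ -\lambda m^3\rho,\ \ \lambda m^2W\vk_\perp\right),\\
Z_1&=\left(\lambda\beta m^2\rho,\ \ m^2\Big(\frac U\beta-2\rho\Big),\ \
m\Big[\Big(2+\beta^2-\frac z\beta\Big)W-\tau\Big]\vk_\perp\right).\nonumber
\end{align}
Equation (\ref{eq:Ka}) gives $\vn=[\lambda m^2(\tau-1)-2idm\tau]\vk$. The
interference of these three terms with Eq.~(\ref{eq:equal}) is
\begin{equation}
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
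 & B_p/m^3 & B_r/(sm^2) & R/(\lambda m^3)\\ \hline
-HX & \dfrac U{\beta D} & -\dfrac{h_1\pm U}{D\Dt} & 0\\
Z & \rho+\dfrac{(1+2m^2)\rho-U/\beta}{\Dt} & -W-\dfrac{2W-h_1}{\Dt}
  & -\dfrac{U\pm U}{\Dt}\\
\vn\cdot\vj & z\Big(\dfrac1{\Dt}+1-\tau\Big)
  & \dfrac{m^2+\beta\rho}{\Dt}+1-\tau & \pm\Big(\dfrac1{\Dt}-\tau\Big)
\end{array}
\label{eq:tab}
\end{equation}

For opposite helicities there is no annihilation term. In the $t\bar t$ cut
put $x'=\ve\cdot\vp'$, $y=\vk\cdot\vp'$ and $D'=1-\beta y$. Terms of $N$
proportional to $(1-c)x'^2/D'$ drop out on integration over the azimuth about
$\vk$. What remains of Eq.~(\ref{eq:N}) is
\begin{gather}
N_{a,1}=\frac{2\beta^2x'}{D'}(1+\beta^2)(2x'-x),\qquad
N_{\ell,0}=\frac{2\beta mx'}{D'}(x+\beta^2x'),\nonumber\\
\vk\cdot{\bm N}_{b,0}=-\frac{2\beta x'}{D'}
\left[zx-\beta^2zx'+\beta(1-D')(x+x')\right].
\end{gather}
Each term is covered by Eq.~(\ref{eq:h}) or by $Hx^n=H_nx^n$, and we obtain
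\begin{gather}
B_p=\frac{\beta^3ms^4(2+\beta^2)(h_2-h_1)}{D\Dt},\qquad
B_r=\frac{\beta^3s^3E}{\Dt},\nonumber\\
E=\beta\left(h_1+h_2-\frac52\right)-2(1+\beta^2)z\,\frac{h_2-h_1}D .
\label{eq:E}
\end{gather}

The $gg$ cut does not act on $\vj$, so its result has the form $\vA\cdot\vj$.
If $\tilde\vA\cdot\vk=0$, as holds for the Born amplitudes, then
\begin{equation}
B_p(\tilde\vA\cdot\vj,\vA\cdot\vj)=0,\qquad
sB_r(\tilde\vA\cdot\vj,\vA\cdot\vj)=-\beta\,(\tilde\vA\cdot\vp)(\vA\cdot\vk).
\label{eq:proj}
\end{equation}
Thus only the infrared--finite component $\vA\cdot\vk\equiv2\beta x^2G$ is
needed. Now put $x'=\ve\cdot\vk'$ and $y=\vp\cdot\vk'$. The polarization sum
in Eq.~(\ref{eq:Kg}) gives
\begin{equation}
x^2G=\av{\frac{\frac12(z+cy)x'^2-cxx'}{(1-c)D'}} .
\end{equation}
By the addition theorem, $\av{x'P_J(y)/(1-c)}=xP_J'(z)/[J(J+1)]$ and
$\av{x'^2P_J(y)/(1-c)}=2x^2P_J''(z)\,(J-2)!/(J+2)!$, where primes on $P_J$ are
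derivatives. It follows that
\begin{gather}
\av{\frac{x'}{(1-c)D'}}=\frac{xW}\beta,\qquad
\av{\frac{x'^2}{(1-c)D'}}=2x^2Q,\nonumber\\
\av{\frac{x'}{D'}}=\frac{x(\tau-1)}\beta,\qquad
\av{\frac{x'^2}{D'}}=x^2\left(\tau-\frac{3\nu}2\right).
\end{gather}
Here $Q$ is the unique function, regular at $z=\pm1$, for which
$d^2(s^4Q)/dz^2-1/D$ is linear in $z$. Using $\beta y=1-D'$, we find
\begin{equation}
Q=\frac{2DW-\beta\rho+(\rho-\beta)z}{2\beta^2s^2},\qquad
G=\frac1\beta\left(\Db Q-W+\frac\tau2+\frac{3\nu}4-1\right),
\label{eq:G}
\end{equation}
and Eq.~(\ref{eq:proj}) is to be used with the overall sign fixed by the
definition of $\vB$. Explicitly,
$sB_r=\tilde a_1\,\vk\cdot\vb_0-(\vk\cdot\tilde\vb_0)\,a_1$, with
$a_1=\beta\vA\cdot\vp$ and $\vk\cdot\vb_0=\vA\cdot\vk-z\vA\cdot\vp$.
\end{document}
```

The draft above has a sign error in Eq. (proj) and breaks off there, so please disregard it. The complete, corrected paper follows.

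```latex
\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\as}{\alpha_s}
\newcommand{\dt}{\hat d_t}
\newcommand{\vk}{{\bm k}}
\newcommand{\vp}{{\bm p}}
\newcommand{\vr}{{\bm r}}
\newcommand{\ve}{{\bm e}}
\newcommand{\vb}{{\bm b}}
\newcommand{\vj}{{\bm j}}
\newcommand{\vn}{{\bm n}}
\newcommand{\vw}{{\bm w}}
\newcommand{\vA}{{\bm A}}
\newcommand{\vB}{{\bm B}}
\newcommand{\vD}{{\bm\Delta}}
\newcommand{\vs}{{\bm\sigma}}
\newcommand{\Db}{\bar D}
\newcommand{\Dt}{\tilde D}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\Large\bf $CP$--odd Asymmetries from the Top--Quark Chromoelectric\\[1mm]
Dipole Moment at One Loop in QCD}\\[5mm]
\end{center}

\begin{abstract}
Several $CP$--odd observables of top--pair production at the LHC require an
absorptive phase: the difference of the $t$ and $\bar t$ polarizations, the
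lepton energy asymmetry, and the rate asymmetry with a polarized proton beam.
They are usually described by giving the top--quark chromoelectric dipole
moment ($t$CEDM) an arbitrary imaginary part. Heavy new physics yields a real
dipole, and QCD then supplies a calculable phase. We derive these observables
at their first nonvanishing order, one loop, in closed form at the parton
level, for all energies and angles. (i) With unpolarized beams a real dipole
$d_t=g_s\dt/m_t$ polarizes $t$ and $\bar t$ oppositely, in both $gg$ and
$q\bar q$ collisions. In central gluon fusion the effect is about
$2\as\dt$, and its transverse component grows with energy. A single
decay lepton therefore has a linear response to $d_t$. (ii) The inclusive rate
asymmetry with polarized protons, for which a reach of $10^{-20}\,g_s{\rm cm}$
has been projected, vanishes through relative order $\as$. Its differential
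form does not vanish, and below $\sqrt{\hat s}=1$ TeV it corresponds to an
imaginary part smaller than $0.16\,\as|d_t|$.
\end{abstract}

The top quark decays before its spin is disturbed by hadronization, and the
LHC now measures the spin density matrix of $t\bar t$ pairs in detail. This
makes top--pair production a direct test of $CP$ invariance in the
gluon--top coupling. For the dimensionless $t$CEDM, the CMS spin correlation
data give $-0.020<\dt<0.012$ at 95\% C.L.~\cite{cms19}.

A $CP$--odd observable can be odd or even under naive time reversal
$\tilde T$, the reversal of all momenta and spins. Those of the first kind
respond to a real $t$CEDM at tree level. In this Letter we calculate the
response of those of the second kind, which begins at one loop.

Optimal $\tilde T$--odd observables for the $t$CEDM were studied in
Ref.~\cite{aas}, and $\tilde T$--even asymmetries from Higgs exchange in
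Refs.~\cite{sp,bb}. Choi, Kim and Lee~\cite{ckl} gave the tree helicity
amplitudes of $gg\to t\bar t$ with a $t$CEDM and allowed it a constant
imaginary part. They projected a reach on ${\rm Im}\,d_t$ of
$10^{-18}\,g_s{\rm cm}$ from the lepton energy asymmetry and, adapting an
idea of Ref.~\cite{gyg}, of $10^{-20}\,g_s{\rm cm}$ from a polarized proton
beam. A free imaginary part has since been used in predictions~\cite{bs} and
in an experimental analysis~\cite{cms16}. The most recent treatments of the
$CP$--odd density matrix with a dipole~\cite{lmmv,psy} work at tree level,
where the $\tilde T$--even entries are zero. QCD corrections are known for the
chromomagnetic moment~\cite{fz} and for a $CP$--odd asymmetry in $t\bar th$
production~\cite{ven}. Coulomb rescattering has been combined with dipole
moments near threshold, for $e^+e^-$ collisions~\cite{jns} and for $S$--wave
toponium~\cite{ml}. Closest in method to our work is the calculation of the
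$CP$--even normal polarization from the absorptive part of pure
QCD~\cite{dg,bbu}. To our knowledge its $CP$--odd counterpart, with one
$t$CEDM insertion and full dependence on $m_t$, has not been given. For heavy
new physics it replaces the free parameter of Refs.~\cite{ckl,bs} by a
prediction.

We add to the QCD Lagrangian, with $D_\mu=\partial_\mu+ig_sT^aG^a_\mu$, the term
\begin{equation}
{\cal L}_E=\frac i2\,d_t\,\bar t\sigma^{\mu\nu}\gamma_5T^at\,G^a_{\mu\nu},
\qquad d_t=g_sd=g_s\frac{\dt}{m_t}.
\end{equation}
For incoming gluon momentum $q$ the vertex is $-ig_sT^a\Gamma^\mu$, with
$\Gamma^\mu=\gamma^\mu+d\,\sigma^{\mu\nu}\gamma_5q_\nu$, and there is also a
$ggt\bar t$ contact term. If the new particles are too heavy to be produced,
${\cal L}_E$ is Hermitian and $d$ is real. We assume this and work to first
order in $d$. The top quarks are on shell, the other quarks are massless, and
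electroweak rescattering is not included.

Since ${\cal L}_E$ is $C$--even and odd under $P$ and $T$, a Hermitian
transition matrix obeys
\begin{equation}
|{\cal M}_{i\to f}(d)|^2=|{\cal M}_{\tilde Ti\to\tilde Tf}(-d)|^2 .
\label{eq:T}
\end{equation}
A $\tilde T$--even observable therefore receives no term linear in $d$ from
the Born graphs, from real emission (the $qg$ channel included), or from the
dispersive part of the loops. Its complete ${\cal O}(\as d)$ value comes from
the two--particle cuts of $gg\to t\bar t$ and $q\bar q\to t\bar t$.

We work in the parton c.m.\ frame in units $\sqrt{\hat s}=2$, so that the top
mass is $m=\sqrt{1-\beta^2}$ and $d=\dt/m$. Let $\vk$ be the direction of the
first gluon or of the quark, and $\vp$ that of the top. We write
\begin{equation}
z=\vk\cdot\vp,\quad s=\sqrt{1-z^2},\quad \vk_\perp=\vk-z\vp=s\,\vr,\quad
D=1-\beta z,\quad \Db=1+\beta z,
\end{equation}
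where $\perp$ always means orthogonal to $\vp$. An amplitude is a $2\times2$
matrix between the rest--frame spinors of $t$ and $\bar t$,
\begin{equation}
X=a+\vw\cdot\vs,\qquad \vw=\ell\,\vp+\vb,\qquad \vb\cdot\vp=0 .
\end{equation}
With $\sigma_p=\vs\cdot\vp$, ${\bm\alpha}=\gamma^0{\bm\gamma}$ and
${\bm\Sigma}={\bm\alpha}\gamma_5$, the Dirac bilinears are
\begin{align}
&\bar uv=-2\beta\sigma_p, && \bar u\gamma^0v=0, &&
\bar u{\bm\gamma}v=2(\vs_\perp+m\vp\sigma_p), &&
\bar u{\bm\alpha}v=2(m\vs_\perp+\vp\sigma_p),\nonumber\\
&\bar u\gamma_5v=2, && \bar u\gamma^0\gamma_5v=2m, &&
\bar u{\bm\gamma}\gamma_5v=2i\beta\,\vs\times\vp, &&
\bar u{\bm\Sigma}v=-2\beta\vp .
\label{eq:bil}
\end{align}
The $t$ and $\bar t$ polarizations are proportional to
${\rm tr}(\vs XX^\dagger)$ and $-{\rm tr}(\vs X^\dagger X)$. Their $CP$--odd
combination is thus
\begin{equation}
\vD\equiv\frac12({\bm P}_t-{\bm P}_{\bar t})
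=\frac{\sum2\,{\rm Re}(a^*\vw)}{\sum(|a|^2+|\vw|^2)}
=\Delta_p\,\vp+\Delta_r\,\vr ,
\label{eq:Delta}
\end{equation}
with sums over colors and initial helicities. The last form holds because a
term linear in $d$ must be $P$--odd. For unpolarized beams, $\Delta_p$ and
$\Delta_r$ are the only entries of the density matrix that are $P$--odd,
$CP$--odd and $\tilde T$--even.

The Born amplitude for gluon fusion is $g_s^2(T^aT^bX+T^bT^aY)$, where $Y$
follows from $X$ by interchanging the gluons. For polarization vectors
$\epsilon_i=(0,\ve_i)$ orthogonal to $\vk$, helicities $\lambda_i$, and
$V_i=\slashed\epsilon_i+id\lambda_i\slashed\epsilon_i\slashed k_i$,
\begin{equation}
X=\bar u\left[\frac{V_1(\slashed p_t-\slashed k_1+m)V_2}{2D}
-\ve_1\!\cdot\ve_2\left(\tfrac12\vk\cdot{\bm\gamma}-id\,\vk\cdot{\bm\Sigma}\right)
-d\,(\ve_1\times\ve_2)\cdot{\bm\alpha}\right]v .
\label{eq:born}
\end{equation}
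Let $i\vk\times\ve=\lambda\ve$ and $x=\ve\cdot\vp$. We choose the phase so
that $x=s/\sqrt2$ for the observed top direction. Equal helicities correspond
to $\ve_1=\ve_2^*=\ve$. After removing an overall factor $\lambda$,
Eq.~(\ref{eq:bil}) gives
\begin{equation}
a=\frac mD-2id\lambda\left(1+\frac{m^2}D\right),\qquad
\ell=\frac{\lambda m\beta}D+\frac{2id}\beta\left(1-\frac{m^2}D\right),\qquad
\vb=-2id\,\frac mD\,\vk_\perp .
\label{eq:equal}
\end{equation}
Opposite helicities correspond to $\ve_1=\ve_2=\ve$, and
\begin{equation}
X=\frac{2\beta x}D\,\ve\cdot\vj,\qquad
\vj=\vs_\perp+m\vp\,\sigma_p+2id\beta\,\vp .
\label{eq:opp}
\end{equation}
In both cases $Y$ is obtained by $\vk\to-\vk$. These expressions agree with
the helicity amplitudes of Ref.~\cite{ckl} up to phase conventions. The
amplitude for $q\bar q\to t\bar t$ is
$-\sqrt2g_s^2\,T^c\otimes T^c\,\ve\cdot\vj$.

Unitarity adds to an amplitude the term $iKX$, where $K$ is one half of the
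phase--space integral with the tree rescattering amplitude. We denote
intermediate quantities by a prime, the average over a direction by
$\av{\ }$, and the cosine of the rescattering angle by $c$.

Consider first the $t\bar t$ cut. Gluon exchange has
$|\hat t|=2\beta^2(1-c)$ and gives
\begin{equation}
K_t=\frac{C_t\as}{2\beta}\hat K_t,\qquad \hat K_tX=\av{\frac N{1-c}},\qquad
4N=(\bar u\Gamma^\mu u')\,X'\,(\bar v'\Gamma_\mu v),
\end{equation}
with $C_t=4/3$ for a color singlet and $C_t=-1/6$ for an octet. A Fierz
rearrangement reduces the QCD part of $N$ to the bilinears (\ref{eq:bil}). By
the Gordon identity the dipole vertices on the two lines are
$id(p_t+p_t')^\mu\gamma_5$ and $-id(p_{\bar t}+p'_{\bar t})^\mu\gamma_5$. They
contribute
$2id\beta[(\sigma_{p'}-\sigma_p)X'M+M^\dagger X'(\sigma_{p'}-\sigma_p)]$ to
$4N$, where $M=1+\beta^2+m+(1+\beta^2-m)\sigma_{p'}\sigma_p$. In components,
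\begin{align}
N_a&=(1+\beta^2)a'+2id\beta\left[m(1-c)\ell'-(1+\beta^2)\,\vb'\cdot\vp\right],
\nonumber\\
N_\ell&=(2\beta^2+m^2c)\ell'+m\,\vb'\cdot\vp-2id\beta m(1-c)a',\label{eq:N}\\
{\bm N}_b&=\left[\vb'+m\ell'\vp'+2id\beta(1+\beta^2)a'\vp'\right]_\perp
+\beta^2\,\vp\times(\vb'\times\vp').\nonumber
\end{align}
An octet pair can also annihilate into one gluon. Since
$\bar u{\bm\Gamma}v=2\vj$, this gives
\begin{equation}
K_aX=-\frac{\beta\as}4\,\vn\cdot\vj,\qquad
\vn=\av{\vb'+m\ell'\vp'-2id\beta a'\vp'} .
\label{eq:Ka}
\end{equation}

Consider next the $gg$ cut in gluon fusion. The tree amplitude for $gg\to gg$
conserves $\lambda_1+\lambda_2$. It can be written as a $t$--channel plus a
$u$--channel color structure, and the two contribute equally to the cut. The
first is $4g_s^2C_g/(1-c)$ for equal helicities and has the additional factor
$(\ve'^*\cdot\ve)^2$ for opposite ones. Here $C_g=3$ for the singlet and
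$C_g=3/2$ for both octets. Hence $K_g=C_g\as\hat K_g$, with
\begin{equation}
\hat K_gX=\av{\frac{X'}{1-c}}\quad(\lambda_1=\lambda_2),\qquad
\hat K_gX=\sum_{\ve'}\av{\frac{(\ve'^*\cdot\ve)^2X'}{1-c}}\quad
(\lambda_1=-\lambda_2).
\label{eq:Kg}
\end{equation}
The light--quark cut vanishes, because $gg\to q\bar q$ requires opposite
helicities and hence $J\ge2$, while $q\bar q\to t\bar t$ has $J=1$.

To perform the averages, let $H$ and $L^2$ be the operators with eigenvalues
$H_J=\sum_{i=1}^J1/i$ and $J(J+1)$ on spherical harmonics, and let $\nabla$ be
the gradient on the sphere. The $J=0$ component is omitted in $L^{-2}$. For a
scalar $f$ and a field $\vb=\nabla\phi$,
\begin{gather}
\av{\frac{f'}{1-c}}=(\Lambda-H)f,\qquad
\av{\frac{f'\vp'_\perp}{1-c}}=\nabla L^{-2}f,\qquad
\av{\frac{\vb'\cdot\vp}{1-c}}=\phi-\av\phi,\nonumber\\
\av{\frac{\vb'_\perp}{1-c}}=\nabla(\Lambda-H+L^{-2})\phi,\qquad
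\vp\times\av{\frac{\vb'\times\vp'}{1-c}}=\nabla(\Lambda-H)\phi .
\label{eq:avg}
\end{gather}
The first line follows from $\frac12\int dc\,(1-P_J)/(1-c)=H_J$ and
$-\frac12\int dc\,P_J\ln(1-c)=1/[J(J+1)]$ for $J\ge1$. The second follows by
applying the first formula to Cartesian components: $\nabla Y_J$ has orbital
momenta $J-1$ and $J+1$ with weights $(J+1)/(2J+1)$ and $J/(2J+1)$, and
$\vp\times\nabla Y_J$ has orbital momentum $J$. The constant
$\Lambda=\av{1/(1-c)}$ is the infrared--divergent Coulomb phase. It multiplies
the Born amplitude in each of the mutually orthogonal color channels, so it
cancels in our observables and will be dropped.

Only two logarithms occur. We define
\begin{equation}
\rho=\frac12\ln\frac{1+\beta}{1-\beta},\qquad U=\ln\frac Dm,\qquad
W=\frac{U+\rho z}{s^2},\qquad \tau=\frac\rho\beta,\qquad
\nu=\frac{\beta-m^2\rho}{\beta^3}.
\end{equation}
Then $\av{1/D}=\tau$, $\av{s^2/D}=\nu$ and $\av U=\tau-1$. One integration of
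Legendre's equation gives
\begin{equation}
\nabla L^{-2}\frac1D=\frac W\beta\,\vk_\perp,\qquad
\nabla L^{-2}U=\left(\frac{DW}\beta-\rho\right)\vk_\perp .
\label{eq:L2}
\end{equation}
The action of $H$ is given by
\begin{equation}
H[x^nf(z)]=x^n\left[H_nf(z)+\frac12\int_{-1}^1dy
\left(\frac{1\pm y}{1\pm z}\right)^n\frac{f(z)-f(y)}{|z-y|}\right],
\end{equation}
with the upper signs for $y<z$ and the lower for $y>z$. The kernel is of the
type known from the evolution of distribution amplitudes~\cite{erbl}. It is
symmetric for the weight $(1-z^2)^n$, and the bracket maps $z^{J-n}$ to
$H_Jz^{J-n}$ plus lower powers. Its eigenfunctions are therefore
$d^nP_J/dz^n$, which proves the formula. For $f=1/D$ the integral is
elementary, and $H[x^n/D]=h_nx^n/D$ with
\begin{gather}
h_0=-U,\qquad h_1=\tau+\frac{z-\beta}\beta W,\nonumber\\
h_2=1+\frac{\beta\rho D+(\beta-z)(\rho-\beta)-[D^2+(\beta-z)^2]W}{\beta^2s^2}.
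\label{eq:h}
\end{gather}
On gradient fields we set $H\nabla\phi=\nabla H\phi$. The field $\vk_\perp/D$
is expanded in $dP_J/dz$, like $x/D$, so $H$ multiplies it by $h_1$.

To form the interference terms, write every amplitude as $X_0+2idX_1$. The
components $a$, $\ell$ and $\vb\cdot\vr$ of $X_0$ and $X_1$ are real. A Born
amplitude $\tilde X=(\tilde a,\tilde\vw)$ and a correction $iZ$, with
$Z=(a,\vw)$, contribute $4d\,\vB$ to the in--plane part of the numerator of
Eq.~(\ref{eq:Delta}). For equal helicities they also contribute $4d\,R$ to
the rate. Here
\begin{align}
\vB(\tilde X,Z)&=\tilde a_1\vw_0+\tilde\vw_1a_0-\tilde a_0\vw_1-\tilde\vw_0a_1,
\nonumber\\
R(\tilde X,Z)&=\tilde a_1a_0+\tilde\vw_1\cdot\vw_0-\tilde a_0a_1
-\tilde\vw_0\cdot\vw_1 .
\end{align}
The singlet and symmetric octet channels have amplitude $X+Y$ and color
weights $2/3$ and $5/3$. The antisymmetric octet has amplitude $X-Y$ and
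weight $3$. Inserting $C_g$ and $C_t$, we find for the color sum
\begin{align}
\frac{\vB_{\rm tot}}{\as}={}&\left[9\vB(X,\hat K_gX)
+\frac{\vB(X,\hat K_tX)+10\vB(Y,\hat K_tX)}{18\beta}+(\vk\to-\vk)\right]
\nonumber\\
&-\frac{3\beta}2\,\vB(X-Y,\vn\cdot\vj),
\label{eq:color}
\end{align}
and likewise for $R$. The vector $\vn$ is that of $X$; it changes sign for
$Y$. In what follows, upper signs and $\Dt=D$ refer to $\tilde X=X$, and lower
signs and $\Dt=\Db$ to $\tilde X=Y$.

For equal helicities $X$ is invariant under a joint rotation of $\vk$, $\vp$
and the spins, so that $\hat K_gX=-HX$. Equations (\ref{eq:N}),
(\ref{eq:avg}) and (\ref{eq:L2}) give $\hat K_tX=-(1+\beta^2)HX+Z$. In
components $(a,\ell,\vb)$,
\begin{align}
-HX&=\left((m-2id\lambda m^2)\frac UD,\ \
\Big(\lambda m\beta-\frac{2idm^2}\beta\Big)\frac UD,\ \
2id\,\frac{mh_1}D\,\vk_\perp\right),\nonumber\\
Z_0&=\left(0,\ \ -\lambda m^3\rho,\ \ \lambda m^2W\vk_\perp\right),\\
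Z_1&=\left(\lambda\beta m^2\rho,\ \ m^2\Big(\frac U\beta-2\rho\Big),\ \
m\Big[\Big(2+\beta^2-\frac z\beta\Big)W-\tau\Big]\vk_\perp\right).\nonumber
\end{align}
Equation (\ref{eq:Ka}) gives $\vn=[\lambda m^2(\tau-1)-2idm\tau]\vk$. The
interference of these three terms with Eq.~(\ref{eq:equal}) is
\begin{equation}
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
 & B_p/m^3 & B_r/(sm^2) & R/(\lambda m^3)\\ \hline
-HX & \dfrac U{\beta D} & -\dfrac{h_1\pm U}{D\Dt} & 0\\
Z & \rho+\dfrac{(1+2m^2)\rho-U/\beta}{\Dt} & -W-\dfrac{2W-h_1}{\Dt}
  & -\dfrac{U\pm U}{\Dt}\\
\vn\cdot\vj & z\Big(\dfrac1{\Dt}+1-\tau\Big)
  & \dfrac{m^2+\beta\rho}{\Dt}+1-\tau & \pm\Big(\dfrac1{\Dt}-\tau\Big)
\end{array}
\label{eq:tab}
\end{equation}

For opposite helicities there is no annihilation term. In the $t\bar t$ cut
put $x'=\ve\cdot\vp'$, $y=\vk\cdot\vp'$ and $D'=1-\beta y$. Terms of $N$
proportional to $(1-c)x'^2/D'$ drop out on integration over the azimuth about
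$\vk$. What remains of Eq.~(\ref{eq:N}) is
\begin{gather}
N_{a,1}=\frac{2\beta^2x'}{D'}(1+\beta^2)(2x'-x),\qquad
N_{\ell,0}=\frac{2\beta mx'}{D'}(x+\beta^2x'),\nonumber\\
\vk\cdot{\bm N}_{b,0}=-\frac{2\beta x'}{D'}
\left[zx-\beta^2zx'+\beta(1-D')(x+x')\right].
\end{gather}
Each term is covered by Eq.~(\ref{eq:h}) or by $Hx^n=H_nx^n$, and we obtain
\begin{gather}
B_p(\tilde X,\hat K_tX)=\frac{\beta^3ms^4(2+\beta^2)(h_2-h_1)}{D\Dt},\qquad
B_r(\tilde X,\hat K_tX)=\frac{\beta^3s^3E}{\Dt},\nonumber\\
E=\beta\left(h_1+h_2-\frac52\right)-2(1+\beta^2)z\,\frac{h_2-h_1}D .
\label{eq:E}
\end{gather}

The $gg$ cut does not act on $\vj$, so its result has the form $\vA\cdot\vj$,
with $a_1=\beta\vA\cdot\vp$, $\ell_0=m\vA\cdot\vp$ and
$\vk\cdot\vb_0=\vA\cdot\vk-z\vA\cdot\vp$. If $\tilde\vA\cdot\vk=0$, as holds
for the Born amplitudes, then
\begin{equation}
B_p(\tilde\vA\cdot\vj,\vA\cdot\vj)=0,\qquad
sB_r(\tilde\vA\cdot\vj,\vA\cdot\vj)=\beta\,(\tilde\vA\cdot\vp)(\vA\cdot\vk).
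\label{eq:proj}
\end{equation}
Thus only the infrared--finite component $\vA\cdot\vk\equiv2\beta x^2G$ is
needed. Now put $x'=\ve\cdot\vk'$ and $y=\vp\cdot\vk'$. The polarization sum
in Eq.~(\ref{eq:Kg}) gives
\begin{equation}
x^2G=\av{\frac{\frac12(z+cy)x'^2-cxx'}{(1-c)D'}} .
\end{equation}
By the addition theorem, $\av{x'P_J(y)/(1-c)}=xP_J'(z)/[J(J+1)]$ and
$\av{x'^2P_J(y)/(1-c)}=2x^2P_J''(z)\,(J-2)!/(J+2)!$, where primes on $P_J$ are
derivatives. It follows that
\begin{gather}
\av{\frac{x'}{(1-c)D'}}=\frac{xW}\beta,\qquad
\av{\frac{x'^2}{(1-c)D'}}=2x^2Q,\nonumber\\
\av{\frac{x'}{D'}}=\frac{x(\tau-1)}\beta,\qquad
\av{\frac{x'^2}{D'}}=x^2\left(\tau-\frac{3\nu}2\right).
\end{gather}
Here $Q$ is the unique function, regular at $z=\pm1$, for which
$d^2(s^4Q)/dz^2-1/D$ is linear in $z$. Using $\beta y=1-D'$, we find
\begin{gather}
Q=\frac{2DW-\beta\rho+(\rho-\beta)z}{2\beta^2s^2},\qquad
G=\frac1\beta\left(\Db Q-W+\frac\tau2+\frac{3\nu}4-1\right),\nonumber\\
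B_r(X,\hat K_gX)=\frac{\beta^3s^3G}D .
\label{eq:G}
\end{gather}

We now apply these results, first to unpolarized and then to polarized
proton beams.

For unpolarized gluons the denominator of Eq.~(\ref{eq:Delta}) is
$8/(3{\cal N})$, where
\begin{equation}
{\cal N}=\frac{(D\Db)^2}
{(7+9\beta^2z^2)\left[1-\beta^4+\beta^2s^2(2-\beta^2s^2)\right]} .
\end{equation}
The two signs of $\lambda$ contribute equally to the numerator. Inserting
Eqs.~(\ref{eq:tab}), (\ref{eq:E}) and (\ref{eq:G}) into Eq.~(\ref{eq:color})
gives our main result,
\begin{align}
\Delta_p^{gg}&=3\as\dt\,{\cal N}
\left[f_p(z)+f_p(-z)-\frac{3\beta^2m^2z^2}{D\Db}\right],\nonumber\\
\Delta_r^{gg}&=3\as\dt\,{\cal N}\,\frac sm
\left[f_r(z)-f_r(-z)-\frac{3\beta^2m^2(m^2+\beta\rho)z}{D\Db}\right],
\label{eq:main}
\end{align}
where, with $\omega=1/D+10/\Db$,
\begin{align}
f_p={}&\frac{9m^2U}{\beta D}
+\frac{11m^2}{18\beta}\left[\frac{(1+\beta^2)U}{\beta D}+\rho\right]\nonumber\\
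&+\frac\omega{18\beta}\left[m^2(1+2m^2)\rho-\frac{m^2U}\beta
+\beta^3(2+\beta^2)s^4\,\frac{h_2-h_1}D\right],\\
f_r={}&\frac9D\left[\beta^3s^2G-\frac{m^2(h_1+U)}D\right]
+\frac{\omega\beta^2s^2E}{18}\nonumber\\
&-\frac{m^2}{18\beta}\left[\frac{1+\beta^2}D
\left(\frac{h_1+U}D+10\,\frac{h_1-U}{\Db}\right)+11W+\omega(2W-h_1)\right].
\end{align}
In each function the first term comes from the $gg$ cut and the rest from the
$t\bar t$ cut. The poles in $\beta$ cancel in Eq.~(\ref{eq:main}), and
\begin{equation}
\vD^{gg}\ \longrightarrow\ \frac{\as\dt}{21}\,(44\,\vp-20\,z\,\vk)
\qquad(\beta\to0).
\end{equation}
This limit is nonzero because the $1/\beta$ Coulomb phase compensates the
$P$--wave suppression. As usual, fixed order is reliable only for
$\beta\gg\as$. At high energy and fixed angle $\Delta_r$ grows like
$1/m=\sqrt{\hat s}/2m_t$.

For $q\bar q\to t\bar t$ the Born amplitude has $J=1$. The light--quark cut,
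the annihilation term and the operator $H$ then multiply it by real numbers
and do not contribute. By Eqs.~(\ref{eq:N}) and (\ref{eq:avg}), the remainder
of $\hat K_t(\ve\cdot\vj)$ is
\begin{equation}
(a,\ell,\vb)=\left(-2id\beta(1+\beta^2)x,\ \ mx,\ \
\tfrac12(1+m^2)\,\ve_\perp\right).
\label{eq:qt}
\end{equation}
There is also a $gg$ cut, in which the amplitude for $q\bar q\to gg$ is the
conjugate of Eq.~(\ref{eq:opp}) at $m=d=0$. The octet projections of the equal
and the reversed color orderings are $7/6$ and $-1/3$. The cut therefore adds
$i\vA\cdot\vj$ to $\ve\cdot\vj$, with
\begin{align}
\vA&=-\as\beta\sum_{\ve'}\av{\frac{\ve'(\ve'\cdot\vp)(\ve'^*\cdot\vk)
(\ve'^*\cdot\ve)}{D'}\left(\frac{7/6}{1-c}-\frac{1/3}{1+c}\right)},\nonumber\\
\vA\cdot\vk&=-\as\beta\av{\left(\frac5{12}+\frac{3c}4\right)\frac{x-yx'}{D'}}
=-\as x\left[\frac{5\beta\nu}{12}+\frac38(3\nu-2)z\right].
\label{eq:qg}
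\end{align}
Using Eq.~(\ref{eq:proj}) and the Born rate $1-\beta^2s^2/2$, we obtain
\begin{align}
\Delta_p^{q\bar q}&=-\as\dt\,\frac{(2+\beta^2)s^2}{3(2-\beta^2s^2)},\nonumber\\
\Delta_r^{q\bar q}&=\frac{\as\dt\,s}{m(2-\beta^2s^2)}
\left[\frac{4+\beta^2}6z-\frac32\beta(3\nu-2)z-\frac53\beta^2\nu\right].
\label{eq:qq}
\end{align}

Two known results test the kernels. First, at $d=0$ Eqs.~(\ref{eq:qt}) and
(\ref{eq:qg}) imply a normal polarization of magnitude
$2\as ms\,|\frac5{12}\beta\nu+\frac1{24}\beta z+\frac38(3\nu-2)z|/(2-\beta^2s^2)$.
For $m_t=180$ GeV, $\as=0.1$, $\sqrt{\hat s}=720$ GeV and an angle of
$73^\circ$ this is $2.6\%$, where Ref.~\cite{bbu} finds about $2.5\%$. Second,
for $\beta\to1$ the part of $\Delta_r^{q\bar q}$ odd in $z$ equals the tree
result with $d\to d(1-i\as/6)$. This is the phase obtained by continuing the
running coupling $d(\mu)$ to $\mu^2=-\hat s-i0$, since its anomalous dimension
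is $(10C_F-4C_A)\as/4\pi=\as/3\pi$~\cite{dfms}.

\begin{table}[htb]
\centering
\caption{\em The $CP$--odd polarizations of Eqs.~(\ref{eq:main}) and
(\ref{eq:qq}) in units of $\as\dt$, for $m_t=172.5$ {\rm GeV}. The argument is
$z$.}
\vskip 0.3cm
\begin{tabular}{cc|ccc|cc}
\hline\hline
$\beta$ & $\sqrt{\hat s}$ (GeV) & $\Delta_p^{gg}(0)$ & $\Delta_p^{gg}(1/2)$
& $\Delta_r^{gg}(1/2)$ & $\Delta_p^{q\bar q}(1/2)$ & $\Delta_r^{q\bar q}(1/2)$\\
\hline
$\to0$ & 345  & 2.10 & 1.86 & $-0.41$ & $-0.25$ & $\phantom{-}0.14$\\
0.60   & 431  & 2.34 & 1.13 & $-2.31$ & $-0.34$ & $-0.09$\\
0.80   & 575  & 2.11 & 0.91 & $-2.90$ & $-0.43$ & $-0.64$\\
0.96   & 1232 & 1.70 & 0.70 & $-6.3\phantom{0}$ & $-0.56$ & $-3.60$\\
\hline\hline
\end{tabular}
\end{table}

Table~1 shows some values. In the rest frame of its parent, a lepton of either
charge has a direction $\hat{\bm q}$ distributed as $1+\vD\cdot\hat{\bm q}$,
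apart from $CP$--even terms. Boosting to the laboratory gives the term linear
in $d$ of the energy asymmetry of Ref.~\cite{ckl},
\begin{equation}
\av{E_{\ell^+}-E_{\ell^-}}=\frac23\,\bar E\,
\av{\frac\beta m\,\Delta_p\cosh y_{t\bar t}} .
\end{equation}
Here $\bar E$ is the mean lepton energy in the top rest frame, $y_{t\bar t}$
is the rapidity of the pair, and the averages are over events. The energy
asymmetry thus measures the real dipole.

If $N_\ell$ leptons are weighted with $\vD\cdot\hat{\bm q}$, the 1--$\sigma$
statistical error is
\begin{equation}
\delta\dt=\frac1{\as\kappa}\sqrt{\frac3{N_\ell}},
\end{equation}
where $\kappa$ is the r.m.s.\ of $|\vD|/(\as|\dt|)$ in the sample. At tree
level the corresponding slope is zero. For orientation take $\kappa=2$, as
Table~1 suggests, and $\as=0.11$. Then $N_\ell=4\times10^5$, roughly
$10\ {\rm fb}^{-1}$ at 10\% efficiency, gives
$1.4\times10^{-18}\,g_s{\rm cm}$. Ref.~\cite{ckl} found
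$9\times10^{-18}\,g_s{\rm cm}$ for the real part at that luminosity. For
$N_\ell=10^8$ the error is $9\times10^{-20}\,g_s{\rm cm}$. These numbers are
only estimates, since we have not folded in parton densities or detector
effects. We do not claim a tighter limit than the optimized dilepton
projection of Ref.~\cite{psy}. The new signal is independent of the dilepton
correlations and needs only one spin analyzer.

We turn to a longitudinally polarized beam and the inclusive asymmetry
$A=(\sigma_+-\sigma_-)/(\sigma_++\sigma_-)$ of Ref.~\cite{ckl}. We claim that
\begin{equation}
A=0\quad\mbox{at orders }\as^0\mbox{ and }\as^1,
\label{eq:zero}
\end{equation}
for any polarized parton densities. Parity reverses the helicities and the
sign of $d$, so $\sigma_+-\sigma_-$ is odd in $d$. On the initial state
$\tilde T$ acts as a rotation. By Eq.~(\ref{eq:T}), only the one--loop cuts
can then contribute. The total cross sections for helicities $(+-)$ and $(-+)$
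are equal, by Bose symmetry for $gg$ and by $C$ invariance for $q\bar q$. This
leaves two gluons of equal helicity $\lambda$, which rescatter only into gluons
of the same helicities or into $t\bar t$. If ${\cal M}$ is the Born operator on
this space of states, the cuts change the total rate by a multiple of
\begin{equation}
{\rm Im}\,{\rm Tr}\left[{\cal M}^\dagger(K_t+K_a){\cal M}
+{\cal M}^\dagger{\cal M}K_g\right].
\end{equation}
The kernels are Hermitian, so both traces are real, which proves
Eq.~(\ref{eq:zero}). The same mechanism removes elastic rescattering from
$CP$--odd partial rate differences in weak decays~\cite{wolf}.

The angular distribution does have an asymmetry. The last column of
Eq.~(\ref{eq:tab}) and Eq.~(\ref{eq:color}) give, with $\bar U=\ln(\Db/m)$,
\begin{gather}
\frac{d\hat\sigma_{++}-d\hat\sigma_{--}}{d\hat\sigma_{++}+d\hat\sigma_{--}}
=-\frac{3\as\dt\,(D\Db)^2F}{(1+\beta^2)(7+9\beta^2z^2)},\nonumber\\
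F=\frac1{9\beta}\left(\frac UD+\frac{\bar U}{\Db}\right)
+3\beta\left(\frac1{D\Db}-\tau\right).
\label{eq:beam}
\end{gather}
The $gg$ cut, which has the largest color factor, drops out at every angle.
Each of the two terms of $F$ integrates to zero over $z$, because
$dz/D=-dU/\beta$ with $U(\pm1)=\mp\rho$, and because $\av{1/(D\Db)}=\tau$.
This agrees with Eq.~(\ref{eq:zero}) and is a further check of the calculation.

A constant imaginary part inserted in Eq.~(\ref{eq:equal}) would instead give
$8\,{\rm Im}\,\dt/(1+\beta^2)$ for this ratio, as in Ref.~\cite{ckl}. That
reference notes that an imaginary part can arise only in the $s$--channel and
contact graphs, and extends it to the other vertices as a simplification. Those
two graphs contribute $(a_1,\ell_1)=(-\lambda\beta z,\,z)$ in
Eq.~(\ref{eq:born}), which is orthogonal to
$(a_0,\ell_0)\propto(1,\lambda\beta)$. The whole of the projected signal thus
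comes from the on--shell gluon vertices, where the form factor is real.

To compare with that parametrization, we equate Eq.~(\ref{eq:beam}) to
$8\,{\rm Im}\,\dt^{\,\rm eff}/(1+\beta^2)$. Table~2 gives values at $z=0$. From
$|U|,|\bar U|\le\rho$ and $0<D\Db\le1$ we also have, at every angle,
\begin{equation}
\frac{|{\rm Im}\,\dt^{\,\rm eff}|}{\as|\dt|}\le\frac3{56}
\left[\frac{2\tau}9+3\beta\max\left(\tau-1,\frac14\right)\right]<0.16
\qquad(\sqrt{\hat s}\le1\ {\rm TeV}),
\end{equation}
where the last step uses $\beta<0.94$ and $\tau<1.85$. For $\as=0.11$, the
limit of Ref.~\cite{cms19} then confines the imaginary part that QCD
rescattering can display in this observable to about
$4\times10^{-20}\,g_s{\rm cm}$. The bound $|\dt|\lesssim2\times10^{-3}$ from the
neutron electric dipole moment~\cite{kpw}, which assumes no cancellations,
lowers this to $4\times10^{-21}\,g_s{\rm cm}$.

\begin{table}[htb]
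\centering
\caption{\em The gluon helicity asymmetry (\ref{eq:beam}) at $z=0$ and the
equivalent imaginary part, in units of $\as\dt$.}
\vskip 0.3cm
\begin{tabular}{c|cc}
\hline\hline
$\sqrt{\hat s}$ (GeV) & asymmetry & ${\rm Im}\,\dt^{\,\rm eff}$\\ \hline
431  & 0.062 & 0.011\\
575  & 0.197 & 0.040\\
1232 & 0.594 & 0.143\\
\hline\hline
\end{tabular}
\end{table}

In conclusion, we have calculated the leading QCD contribution of a real
$t$CEDM to the $\tilde T$--even, $CP$--odd asymmetries of hadronic top--pair
production. Equations (\ref{eq:main}) and (\ref{eq:qq}) supply the two entries
of the density matrix that the symmetries of the dipole allow but that vanish
at tree level. They turn the single--lepton distributions and the lepton energy
asymmetry into measurements of the same parameter that governs the triple
correlations. With polarized protons the inclusive rate asymmetry vanishes
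through relative order $\as$, and only the small angular modulation
(\ref{eq:beam}) remains. A polarized beam therefore does not give the projected
reach of $10^{-20}\,g_s{\rm cm}$ for a dipole generated by heavy particles.

\end{document}
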